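\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\dist{{\rm dist}}

\begin{document}
\title{On quasiminimality and the growth of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An expansion of the field $\C$ is called quasiminimal if every definable subset of $\C$
is countable or cocountable.
Certain entire functions of very slow growth give quasiminimal expansions,
while there are counterexamples of arbitrarily small positive order.
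We determine the growth bounds that force quasiminimality for entire functions of several variables:
they are exactly the bounds that force the function to be a polynomial.
Under any other bound there is an entire function of two variables
whose zero curve defines a Cantor set, together with all projective relations on this set.
We also show that Lelong's theorem on the exceptional parameters of one equation of finite order
fails for two equations, however slowly they grow.
Both results come from an analytic curve in $\C^3$ that is a limit of rational curves,
each obtained from the preceding one by splitting every finite puncture into two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\subsection{Quasiminimal Structures}\label{intro1}
Let $\Sigma$ be a subset of $\C^n$, for example the graph of an entire function.
A set is \emph{definable} in the structure $(\C,+,\cdot,\Sigma)$ if it is given by a first-order formula
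built from polynomial equations with complex coefficients and the relation $\Sigma$.
The structure is \emph{quasiminimal} if every definable subset of $\C$ is countable or has countable complement.
Here finite sets are regarded as countable.
Quasiminimality is a transcendental substitute for Chevalley's theorem on the images of algebraic varieties.

Zilber \cite{Zi} conjectured that $(\C,+,\cdot,\exp)$ is quasiminimal.
The conjecture is open.
It is known for projections of the zero set of one exponential term \cite{Box}
and for the reduct given by the complex power functions \cite{GK}.
It would follow from the solvability of suitable systems of exponential equations \cite{BK}.

It is therefore of interest to know which properties of an entire function are responsible for quasiminimality.
Positive examples come from series that converge extremely fast.
Wilkie \cite{Wi} introduced the Liouville functions,
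whose systems of equations can be solved by passing to partial sums,
and Dmitrieva \cite{Dm} proved quasiminimality for generic functions of this kind.

In the other direction, Zilber observed that Fatou--Bieberbach maps give counterexamples in two variables.
Frank \cite{Fr} made these explicit.
His functions define the real line, and their order can be an arbitrarily small positive number.
Answering a question of Koiran (see \cite{Ki}), Dembner \cite{Dem} found a counterexample in one variable.
His construction uses Oka theory and gives no bound on the growth.

\subsection{Functions of Slow Growth}\label{intro2}
We use the maximum norm in $\C^n$.
For an entire function or map $F$ we put $M_F(r)=\max_{|x|\leq r}|F(x)|$.
The results above leave the following question:
\emph{is there a growth bound, satisfied by some transcendental functions,
under which every entire function gives a quasiminimal structure?}
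We show that there is none.

\begin{theorem}\label{thmMain}
Let $\psi(r)\to+\infty$ as $r\to\infty$.
There exist a nonzero entire function $F$ on $\C^2$ and a Cantor set $K\subset\R$ such that
\begin{equation}\label{eqGrowth}
\log M_F(r)\leq\psi(r)\log r\quad\text{for all large }r,
\end{equation}
and the following holds for the plane curve $\Sigma=\{F=0\}$.

{\rm(1)} The set $K$ is definable in $(\C,+,\cdot,\Sigma)$.
In particular, neither $(\C,+,\cdot,\Sigma)$ nor $(\C,+,\cdot,F)$ is quasiminimal.

{\rm(2)} A subset of $K^n$ is definable in $(\C,+,\cdot,\Sigma)$ if and only if it is projective.
\end{theorem}
Recall that the projective sets are those obtained from Borel sets by repeated projection and complementation.
Thus the curve $\Sigma$ defines a non-Borel subset of $\C$, a linear order on an uncountable set,
and an isomorphic copy of the field $\R$ with underlying set $K$.
The theorem is proved in \textsection\ref{prMain}.

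\begin{corollary}\label{corCriterion}
For a positive function $\varphi(r)$ and any $n\geq2$ the following conditions are equivalent.

{\rm(i)} The structure $(\C,+,\cdot,F)$ is quasiminimal for every entire function $F$ on $\C^n$
with $\log M_F(r)\leq\varphi(r)$ for all large $r$.

{\rm(ii)} $\liminf_{r\to\infty}\varphi(r)/\log r<\infty$.
\end{corollary}
\begin{proof}
Under (ii) all such functions are polynomials, by the Cauchy inequalities.
Then definable subsets of $\C$ are finite or cofinite.
If (ii) fails, apply Theorem \ref{thmMain} with $\psi(r)=\varphi(r)/\log r$.
\end{proof}

\begin{remark}
For zero sets, the number of variables in Theorem \ref{thmMain} is also the least possible.
If $\Lambda\subset\C$ is countable, then $(\C,+,\cdot,\Lambda)$ is quasiminimal.
Indeed, let $k$ be the countable field generated by $\Lambda$ and the parameters of a formula.
Any two numbers transcendental over $k$ are conjugate under an automorphism of $\C$ that fixes $k$ pointwise.
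\end{remark}

\begin{remark}
We do not settle the corresponding question for graphs of functions of one variable,
even for functions of finite order.
In particular, our results do not decide Zilber's conjecture.
\end{remark}

\subsection{Systems of Two Equations}\label{intro3}
For a single equation, a growth bound does give the conclusion required by quasiminimality.
This goes back to Lelong \cite{Le}; see also \cite{Er}.
\emph{If $F(s,z)$ is an entire function of finite order,
then the set of $s$ for which the equation $F(s,z)=0$ has a solution is discrete or has discrete complement.}

Let us recall the reason.
Take an integer $m$ greater than the order of $F$.
If $F(s,\cdot)$ has no zeros, then by Hadamard's theorem the entire function $F^m\partial_z^m\log F$
vanishes on $\{s\}\times\C$.
If such $s$ accumulate in $\C$, this function vanishes identically,
and then every $F(s,\cdot)$ is zero-free or identically zero.

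For two equations the statement fails under every growth bound that admits transcendental functions.

\begin{theorem}\label{thmTwo}
Let $\psi(r)\to+\infty$ as $r\to\infty$.
There exist a Cantor set $K\subset\R$ and an entire map $G\colon\C^3\to\C^2$,
with $\log M_G(r)\leq\psi(r)\log r$ for all large $r$, such that the system
$$G(s,z,w)=0$$
has exactly one solution $(z,w)$ if $s\notin K$, and has no solution if $s\in K$.
\end{theorem}
The theorem is proved in \textsection\ref{prTwo}.
It can be compared with the example of Cornalba and Shiffman \cite{CS},
which shows that the growth of two equations does not bound the number of their isolated solutions.

\subsection{Analytic Curves as Limits of Algebraic Curves}\label{plan}
The zero set $X$ of the map $G$ is the graph of a holomorphic map $\C\setminus K\to\C^2$.
We obtain it as the limit of algebraic curves $X_j\subset\C^3$, called its \emph{models}.
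The model $X_j$ is a graph over the complement of the $2^j$ points
$\varepsilon_1c_1+\ldots+\varepsilon_jc_j$, where $\varepsilon_i\in\{0,1\}$.

The passage from one model to the next rests on the following observation.
The curves
$$\{P(s)z=1,\ w=0\}\quad\text{and}\quad\{P(s)^2z=1,\ w=0\}$$
differ by a polynomial automorphism of $\C^3$.
In the second curve we can replace $P(s)^2$ by $P(s)P(s-c)$.
This splits each finite puncture into two and changes the equations by polynomials divisible by $c$.
Their degrees are bounded before $c$ is chosen,
so the change can be made small with respect to any growth bound.

In \textsection\ref{models} we construct the models, their equations, and the equations of their plane projections.
In \textsection\ref{limit} we pass to the limit and recover $X$ from four plane projections.
In \textsection\ref{proofs} we merge these plane curves into one and describe the definable subsets of $K^n$.

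The idea of obtaining the complement of a Cantor set as a limit of rational curves
with more and more punctures is due to Orevkov \cite{Or},
who embedded such a complement properly in $\C^2$.
Dembner's counterexample \cite{Dem} also produces a Cantor set of omitted parameters by repeated doubling,
and it also ends by merging several objects into one.
The new point here is the control of the defining equations.

\section{Algebraic Models}\label{models}
\subsection{The Doubling Automorphism}
Let $(s,z,w)$ be the coordinates in $\C^3$.
For a nonzero polynomial $P=P(s)$ we use the following notation.

$\bullet$ $Y(P)$ is the curve $\{Pz=1,\ w=0\}$.

$\bullet$ $H_P$ is the column with entries $Pz-1$ and $zw$. Its zero set is $Y(P)$.

$\bullet$ $T_P$ is the map $(s,z',w')\mapsto(s,z,w)$ given by
\begin{equation}\label{eqT}
z=w'+Pz',\qquad w=z'-z^2.
\end{equation}
It is a polynomial automorphism of $\C^3$, with inverse $z'=w+z^2$, $w'=z-Pz'$.

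\begin{lemma}\label{lmDouble}
There is a $2\times2$ matrix $N_P$, whose entries are universal polynomials in $P,z,w$, such that
$$H_P=N_P\cdot\left(H_{P^2}\circ T_P^{-1}\right),\qquad\det N_P=-1.$$
In particular, $T_P(Y(P^2))=Y(P)$.
\end{lemma}
\begin{proof}
Put $a=Pz-1$, $a'=P^2z'-1$, $b'=z'w'$. By \eqref{eqT},
$$a=a'+Pw',\qquad w=-z'a'-w'^2-2Pb'.$$
Using the identity $w'=P^2b'-w'a'$, we get
$$
\begin{pmatrix}a\\ w\end{pmatrix}=
\begin{pmatrix}1-Pw'&P^3\\ w'^2-z'&-P^2w'-2P\end{pmatrix}
\begin{pmatrix}a'\\ b'\end{pmatrix}.
$$
The determinant of this matrix is $P^2w'+P^3z'-2P=P(a-1)$.
Multiply the second row by $z$.
The left side becomes $H_P$, and the determinant becomes $Pz(a-1)=a^2-1$.

Now we make the standard correction by a Koszul relation: add $(ab',-aa')$ to the second row.
The product with the column $(a',b')$ does not change.
The determinant changes by
$$-a\left((1-Pw')a'+P^3b'\right)=-a^2,$$
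and so becomes $-1$.
\end{proof}

\subsection{Models and Their Equations}
Until the end of \textsection\ref{models}, $c_1,c_2,\ldots$ are arbitrary complex parameters.
Put $P_0=s$, $\Phi_0={\rm id}$, and let $A_0$ be the identity $2\times2$ matrix.
For $j\geq1$ put
\begin{gather*}
P_j(s)=P_{j-1}(s)\,P_{j-1}(s-c_j),\\
\Phi_j=\Phi_{j-1}\circ T_{P_{j-1}},\qquad
A_j=A_{j-1}\cdot\left(N_{P_{j-1}}\circ\Phi_{j-1}^{-1}\right).
\end{gather*}
The polynomial $P_j$ is monic of degree $2^j$, and its set of roots is
$$E_j=\{\varepsilon_1c_1+\ldots+\varepsilon_jc_j\colon\ \varepsilon_i\in\{0,1\}\}.$$
The automorphism $\Phi_j$ preserves the coordinate $s$.
Neither $\Phi_j$ nor $A_j$ depends on $c_j$.

\begin{definition}
The \emph{$j$-th model} is the curve $X_j=\Phi_j(Y(P_j))$.
Its \emph{system of equations} is the column $G_j=A_j\cdot(H_{P_j}\circ\Phi_j^{-1})$.
\end{definition}
The curve $X_j$ is the graph of the rational map $\gamma_j=(z_j,w_j)\colon\C\setminus E_j\to\C^2$ defined by
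$(s,\gamma_j(s))=\Phi_j(s,1/P_j(s),0)$.
For example, $\gamma_0(s)=(1/s,0)$.

\begin{proposition}\label{prModels}
The following statements hold.

{\rm(1)} The map $G_j$ is polynomial in $s,z,w,c_1,\ldots,c_j$.
For all values of the parameters, its zero set is $X_j$.

{\rm(2)} If $c_j=0$, then $G_j=G_{j-1}$, $X_j=X_{j-1}$ and $\gamma_j=\gamma_{j-1}$.

{\rm(3)} As $s\to\infty$, we have $z_j(s)=s^{-1}+O(s^{-2})$ and $w_j(s)=O(s^{-2})$,
uniformly for $(c_1,\ldots,c_j)$ in a bounded set.
\end{proposition}
\begin{proof}
Statement (1) follows from the definitions and from $\det A_j=(-1)^j$.
If $c_j=0$, then $P_j=P_{j-1}^2$, and Lemma \ref{lmDouble} gives $G_j=G_{j-1}$. This proves (2).

By \eqref{eqT}, $\gamma_j=(\zeta_0,\omega_0)$, where $\zeta_j=1/P_j$, $\omega_j=0$, and
$$\zeta_k=\omega_{k+1}+P_k\zeta_{k+1},\qquad\omega_k=\zeta_{k+1}-\zeta_k^2\qquad(0\leq k<j).$$
Descending induction on $k$ gives
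$\zeta_k=s^{-2^k}(1+O(s^{-1}))$ and $\omega_k=O(s^{-2^{k+1}})$.
For $k=0$ this is (3).
\end{proof}

\subsection{Plane Projections}
For $\lambda\ne0$ define $\pi_\lambda\colon\C^3\to\C^2$ by
$$\pi_\lambda(s,z,w)=(z,\ w+\lambda s).$$
We denote the coordinates in $\C^2$ by $(x,y)$.

\begin{proposition}\label{prPlane}
There are polynomials $g_j\in\C[c_1,\ldots,c_j,\lambda^{\pm1},x,y]$, with $g_0=xy-\lambda$, such that

{\rm(1)} for all $c_1,\ldots,c_j$ and all $\lambda\ne0$, the zero set of $g_j$ in $\C^2$ is $\pi_\lambda(X_j)$;

{\rm(2)} the substitution $c_j=0$ turns $g_j$ into $g_{j-1}$.
\end{proposition}
\begin{proof}
Write $c=(c_1,\ldots,c_j)$ and consider the closed subvariety
$$\mathcal X_j=\{(c,\lambda,p)\in\C^j\times(\C\setminus0)\times\C^3\colon\ G_j(p)=0\}.$$
It is isomorphic to $\{(c,\lambda,s)\colon\lambda P_j(s)\ne0\}$.
So it is smooth and irreducible of dimension $j+2$.
Define
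$$\Pi_j\colon\mathcal X_j\to\C^j\times(\C\setminus0)\times\C^2,\qquad
(c,\lambda,p)\mapsto(c,\lambda,\pi_\lambda(p)).$$

The map $\Pi_j$ is proper.
Indeed, suppose that $c,\lambda,\lambda^{-1},z$ and $w+\lambda s$ are bounded on a subset of $\mathcal X_j$.
Then $s$ is bounded on this subset by Proposition \ref{prModels} (3), and hence so is $w$.

The fibers of $\Pi_j$ are compact affine varieties, so they are finite.
The image is constructible and closed, so it is an irreducible algebraic hypersurface.
Let $g_j$ be its irreducible equation.
It is defined up to a unit, that is, up to a factor ${\rm const}\cdot\lambda^k$.
This gives (1), and we may take $g_0=xy-\lambda$.

By Proposition \ref{prModels} (2), the polynomials $g_j|_{c_j=0}$ and $g_{j-1}$ have the same zero set.
Therefore $g_j|_{c_j=0}=u\,g_{j-1}^m$, where $u$ is a unit and $m\geq1$.
Dividing $g_j$ by $u$, we may assume that $u=1$.
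It remains to show that $m=1$.

Let $q$ be the point $c=0$, $\lambda=x=y=1$.
For $c=0$ we have $\gamma_j(s)=(1/s,0)$.
So $q$ has exactly one preimage, given by $s=1$, and at this preimage $\partial z_j/\partial s\ne0$.
Since $\Pi_j$ is proper, near $q$ its image coincides with the image of a small neighborhood of this preimage.
By the inverse function theorem, the latter is a graph $y=h(c,\lambda,x)$ with holomorphic $h$.
Hence near $q$ the polynomial $g_j$ is a power of $y-h$ times a nonvanishing function.
The exponent is one, because the differential of an irreducible polynomial is nonzero on a dense subset of its zero set.
Thus $\partial g_j/\partial y\ne0$ at $q$.
Since $q$ lies in the hyperplane $c_j=0$, this forces $m=1$.
\end{proof}

\section{The Limit Curve}\label{limit}
\subsection{The Choice of Parameters}
Fix the function $\psi$.
Only its values at large $r$ matter, so we may assume that it is defined and $\geq1$ for $r\geq1$.
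Put
$$\chi(r)=\inf\left\{\sqrt{\psi(t)}\colon\ t\geq\max(1,r-1)\right\}.$$
The function $\chi\geq1$ is nondecreasing and tends to infinity, and
\begin{equation}\label{eqChi}
\chi(r)\leq\chi(r+1)\leq\sqrt{\psi(r)}\qquad(r\geq1).
\end{equation}

\begin{definition}
We call an entire function or map $F$ \emph{slow} if $\log M_F(r)\leq C\chi(r)\log r$
for some $C$ and all large $r$.
We put
$$\|F\|=\sup_{r\geq1}\,r^{-\chi(r)}M_F(r).$$
\end{definition}
The entire maps of finite norm between two given spaces form a Banach space.
They are slow, and convergence in norm implies uniform convergence on compact sets.
Since $\chi\to\infty$, every polynomial has finite norm.

We now choose $c_j=1/n_j$, where $n_1,n_2,\ldots$ are positive integers. Put $n_0=1$.
Once $c_1,\ldots,c_k$ are chosen, where $k\geq1$, we introduce the following objects.

$\bullet$ $B_k=\{p\in\C^3\colon|p|\leq k\}$.

$\bullet$ $\eta_k>0$ is a number such that $\dist(s,E_k)>\eta_k$ at all points of the compact set $X_k\cap B_k$.

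$\bullet$ $L_k$ is the set of points $p=(s,z,w)\in B_k$ such that $\dist(s,E_k)\leq\eta_k$ or $\dist(p,X_k)\geq1/k$.
It is compact, contains the origin, and does not meet $X_k$.

$\bullet$ $\mu_k=\min_{L_k}|G_k|>0$.

\noindent
Suppose that $c_1,\ldots,c_{j-1}$ are chosen.
Let $\delta_j$ be $2^{-j}$ times the least of the numbers
$$1,\qquad\eta_k,\qquad\mu_k\,k^{-\chi(k)}\qquad(1\leq k<j).$$
We take $n_j$ so large that the following conditions hold.
\begin{enumerate}
\item[\textbf{(C1)}] $n_j\geq8n_{j-1}$, $\ \chi(n_j)\geq j^3$, and $c_j\leq\delta_j$.
\item[\textbf{(C2)}] $\|G_j-G_{j-1}\|\leq\delta_j$.
\item[\textbf{(C3)}] For every $\lambda$ with $|\lambda|=1$, $\ \|g_j-g_{j-1}\|\leq2^{-j-1}$,
where the norm is taken in the variables $x,y$.
\item[\textbf{(C4)}] $|\gamma_j(s)-\gamma_{j-1}(s)|\leq2^{-j}$ whenever $\dist(s,E_{j-1})\geq1/j$.
\end{enumerate}

\begin{lemma}
Conditions {\rm(C1)--(C4)} hold for all sufficiently large $n_j$.
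\end{lemma}
\begin{proof}
For (C1) this is clear.
By Propositions \ref{prModels} and \ref{prPlane}, the differences in (C2) and (C3) are finite sums of terms
$c_j^k\lambda^lQ$, where $k\geq1$ and $Q$ is a polynomial independent of $c_j$ and $\lambda$.
So their norms tend to zero with $c_j$, uniformly for $|\lambda|=1$.

Put $\gamma_j(\infty)=0$.
By Proposition \ref{prModels} (3), $\gamma_j$ is a continuous function of $(s,c_j)$ on the compact set
$$\left\{s\in\C\cup\{\infty\}\colon\dist(s,E_{j-1})\geq1/j\right\}\times\left\{|c_j|\leq1/(2j)\right\}.$$
It equals $\gamma_{j-1}$ for $c_j=0$. Uniform continuity gives (C4).
\end{proof}

\subsection{Passage to the Limit}
Put
$$K=\Big\{\sum\nolimits_{j\geq1}\varepsilon_jc_j\colon\ \varepsilon_j\in\{0,1\}\Big\}\subset[0,1/7].$$
By (C1), $\sum_{j>k}c_j\leq c_k/7$.
Considering the first nonzero coefficient, we see that
\begin{equation}\label{eqDigits}
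\text{if }\ \sum\nolimits_j d_jc_j=0\ \text{ with integers }|d_j|\leq2,\ \text{ then all }d_j=0.
\end{equation}
In particular, the digits $\varepsilon_j$ identify $K$ homeomorphically with $\{0,1\}^\N$,
where $\N=\{1,2,\ldots\}$.
So $K$ is a Cantor set, and $\C\setminus K$ is connected.
Also $E_k\subset K$, and (C1) gives
\begin{equation}\label{eqNear}
\dist(s,E_k)\leq\sum\nolimits_{j>k}\delta_j\leq\eta_k\qquad(s\in K,\ k\geq1).
\end{equation}

Conditions (C2)--(C4) give the following limits.

$\bullet$ The maps $G_j$ converge in norm to a slow entire map $G\colon\C^3\to\C^2$.
On $B_k$ we have $|G-G_k|\leq\sum_{j>k}\delta_jk^{\chi(k)}\leq\mu_k/2$.
Hence $G$ has no zeros on any of the sets $L_k$.

$\bullet$ For each $\lambda$ with $|\lambda|=1$, the polynomials $g_j$ converge in norm
to a slow entire function $f_\lambda(x,y)$.
Since $|f_\lambda(0,0)+\lambda|\leq1/2$, this function is not identically zero.

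$\bullet$ The maps $\gamma_j$ converge locally uniformly on $\C\setminus K$ to a holomorphic map
$\gamma=(z_\infty,w_\infty)$.
On $\{|s|\geq2\}$ the convergence is uniform, and
\begin{equation}\label{eqBound}
|\gamma_j(s)|\leq3/2\qquad(|s|\geq2,\ j\geq0).
\end{equation}
By Proposition \ref{prModels} (3), the integral of $z_j\,ds$ over the circle $|s|=2$ equals $2\pi i$.
The same holds for $z_\infty$. Therefore $z_\infty$ is not constant, and its fibers are countable.

Let $X\subset\C^3$ be the graph of $\gamma$.

\begin{proposition}\label{prLimit}
The following statements hold.

{\rm(1)} $X=\{G=0\}$.

{\rm(2)} If $|\lambda|=1$, then $\pi_\lambda(X)=\{f_\lambda=0\}$.
\end{proposition}
\begin{proof}
Each point $(s,\gamma(s))$ of $X$ is the limit of the points $(s,\gamma_j(s))\in X_j$.
So $G$ and $f_\lambda\circ\pi_\lambda$ vanish on $X$.

Conversely, let $G(p)=0$, where $p=(s,z,w)$.
For all large $k$ we have $p\in B_k\setminus L_k$.
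Then $\dist(s,E_k)>\eta_k$, so $s\notin K$ by \eqref{eqNear}.
Also $\dist(p,X_k)<1/k$, so $p$ is the limit of a sequence $(s_k,\gamma_k(s_k))$.
Since $\gamma_k\to\gamma$ uniformly near $s$, we get $p=(s,\gamma(s))$. This proves (1).

Now let $f_\lambda(q)=0$.
Apply Hurwitz's theorem on a complex line through $q$ on which $f_\lambda$ is not identically zero.
For large $j$ it gives points $p_j\in X_j$ with $\pi_\lambda(p_j)\to q$.
By \eqref{eqBound}, every point of every $X_j$ satisfies
$$|s|\leq\max\left(2,\ |w+\lambda s|+3/2\right).$$
Hence the sequence $p_j$ is bounded. Let $p$ be one of its limit points.
Then $G(p)=0$ and $\pi_\lambda(p)=q$, and (2) follows from (1).
\end{proof}

\subsection{Four Cylinders}
For $|\lambda|=1$ put $Z_\lambda=\pi_\lambda^{-1}(\pi_\lambda(X))$.
By Proposition \ref{prLimit} (2), this is a closed analytic hypersurface in $\C^3$ containing $X$.

\begin{proposition}\label{prFour}
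There are $\lambda_1,\ldots,\lambda_4$ on the unit circle such that
$$X=Z_{\lambda_1}\cap Z_{\lambda_2}\cap Z_{\lambda_3}\cap Z_{\lambda_4}.$$
\end{proposition}
\begin{proof}
A point $(s,z,w)$ belongs to $Z_\lambda$ if and only if
\begin{equation}\label{eqCyl}
w+\lambda s=w_\infty(\sigma)+\lambda\sigma
\end{equation}
for some $\sigma$ in the countable set $z_\infty^{-1}(z)$.
If the point is not on $X$, then $(s,w)\ne(\sigma,w_\infty(\sigma))$ for every such $\sigma$.
So for each $\sigma$ the equation \eqref{eqCyl} holds for at most one $\lambda$.
Thus \emph{a point outside $X$ lies in $Z_\lambda$ for only countably many $\lambda$}.

Take $\lambda_1=1$, $\lambda_2=-1$.
By \eqref{eqCyl}, the function $z$ has countable fibers on the analytic set $Z_{\lambda_1}\cap Z_{\lambda_2}$.
Therefore the irreducible components of this set have dimension at most one.
There are countably many of them.

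On each component not contained in $X$, mark a point outside $X$.
Choose $\lambda_3$ so that $Z_{\lambda_3}$ contains no marked point.
Then $Z_{\lambda_3}$ meets each of these components in a proper analytic subset, which is countable.
Hence the set $(Z_{\lambda_1}\cap Z_{\lambda_2}\cap Z_{\lambda_3})\setminus X$ is countable.
It remains to choose $\lambda_4$ so that $Z_{\lambda_4}$ misses this set.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}
\subsection{Theorem \ref{thmTwo}}\label{prTwo}
By Proposition \ref{prLimit} (1), the zero set of $G$ is the graph of a map defined on $\C\setminus K$.
The map $G$ is slow. So by \eqref{eqChi},
$$\log M_G(r)\leq C\sqrt{\psi(r)}\log r\leq\psi(r)\log r$$
for all large $r$. The theorem is proved.

\subsection{Theorem \ref{thmMain}}\label{prMain}
We first record arithmetic in the zeros of slow functions of one variable.
Then we merge all our curves into one.

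\subsubsection{Relations on the Natural Numbers}
For $R\subset\N^3$ put
$$\Lambda_R=\{n_i+2n_j+4n_k\colon\ (i,j,k)\in R\}.$$

\begin{lemma}\label{lmCode}
The number $n_i+2n_j+4n_k$ determines the triple $(i,j,k)$.
For every $R\subset\N^3$, the set $\Lambda_R$ is the zero set of a slow entire function of one variable.
\end{lemma}
\begin{proof}
We have $n_i+2n_j+4n_k=\sum_m d_mn_m$ with digits $d_m\in\{0,\ldots,7\}$,
whose binary expansions determine $i,j,k$.
The digits are unique, because $7\sum_{l<m}n_l<n_m$ by (C1).

Put $h(x)=\prod_{\nu\in\Lambda_R}(1-x/\nu)$.
There are at most $3m^2$ triples with largest entry $m$, and for them $\nu\geq n_m$.
So the product converges, and
$$\log M_h(r)\leq\sum\nolimits_{m\geq1}3m^2\log(1+r/n_m).$$
Let $n_J\leq r<n_{J+1}$, where $J\geq1$.
The terms with $m\leq J$ contribute at most $3J^3\log(1+r)$.
The other terms contribute at most $\sum_{m>J}3m^2\,8^{J+1-m}=O(J^2)$.
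Since $J^3\leq\chi(n_J)\leq\chi(r)$, the function $h$ is slow.
\end{proof}

\subsubsection{Merging Several Curves}
\begin{lemma}\label{lmMerge}
Let $\Sigma_1,\ldots,\Sigma_m$ be zero sets of nonzero entire functions on $\C^2$.
For almost every choice of vectors $\tau_{ik}\in\C^2$, where $1\leq i\leq m$ and $1\leq k\leq5$,
the set $\Sigma=\bigcup_{i,k}(\Sigma_i+\tau_{ik})$ satisfies
\begin{equation}\label{eqMerge}
\Sigma_i=\bigcap\nolimits_{k=1}^5(\Sigma-\tau_{ik})\qquad(1\leq i\leq m).
\end{equation}
\end{lemma}
\begin{proof}
Put $W=\bigcup_i\Sigma_i$. The set
$$\mathcal N=\{(p-q_1,\,p-q_2,\,p-q_3)\colon\ p\in\C^2,\ q_1,q_2,q_3\in W\}\subset\C^6$$
is a linear image of an analytic set of dimension at most $5$. So it has measure zero.

Regard the differences $\tau_{i'k'}-\tau_{ik}$ as formal linear combinations of the $5m$ symbols $\tau_{ik}$.
Any three linearly independent differences define a surjective linear map $(\C^2)^{5m}\to\C^6$.
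There are finitely many such maps.
So for almost every choice of the vectors $\tau_{ik}$, none of them takes its value in $\mathcal N$.
Fix such a choice.

The inclusion $\subset$ in \eqref{eqMerge} is obvious.
Suppose that $p$ belongs to the right side but not to $\Sigma_i$.
Then for each $k$ there is a pair $(i',k')\ne(i,k)$ such that
$$p\in W+(\tau_{i'k'}-\tau_{ik}).$$
The five differences so obtained involve at least five symbols, while any two differences involve at most four.
Hence three of the five are linearly independent.
The triple of their values lies in $\mathcal N$, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmMain} (1)}
Consider the following seven curves in $\C^2$.

$\bullet$ $\Sigma_i=\{f_{\lambda_i}=0\}$ for $1\leq i\leq4$, with $\lambda_i$ from Proposition \ref{prFour}.

$\bullet$ $\Sigma_i=\Lambda_{R_i}\times\C$ for $5\leq i\leq7$, where $R_5=\{(j,j,j)\colon j\in\N\}$,
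and $R_6$, $R_7$ are the graphs of addition and multiplication on $\N$.

\noindent
Each $\Sigma_i$ is the zero set of a nonzero slow entire function $h_i$ on $\C^2$;
for $i\geq5$ this follows from Lemma \ref{lmCode}.
Choose vectors $\tau_{ik}$ as in Lemma \ref{lmMerge} with $|\tau_{ik}|\leq1$, and put
$$F(p)=\prod_{i=1}^7\prod_{k=1}^5h_i(p-\tau_{ik}).$$
For some $C$ and all large $r$ we have $\log M_F(r)\leq C\chi(r+1)\log(r+1)$.
Together with \eqref{eqChi}, this gives \eqref{eqGrowth}.

The zero set of $F$ is the set $\Sigma$ of Lemma \ref{lmMerge}.
By \eqref{eqMerge}, all the curves $\Sigma_i$ are definable in $(\C,+,\cdot,\Sigma)$.
By Propositions \ref{prLimit} and \ref{prFour},
$$s\notin K\iff\exists z\,\exists w\ \bigwedge_{i=1}^4\ (z,\,w+\lambda_is)\in\Sigma_i.$$
So $K$ is definable. Both $K$ and its complement are uncountable.

\subsubsection{Proof of Theorem \ref{thmMain} (2)}
The curve $\Sigma$ and the graphs of addition and multiplication are closed sets.
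Hence every definable set is projective.

To prove the converse, note that $\Lambda_{R_5}=\{7n_j\colon j\in\N\}$.
So the set $D=\{n_j\colon j\in\N\}$ is definable.
We identify $D$ with $\N$ by $n_j\mapsto j$.
By Lemma \ref{lmCode}, the conditions
$$a+2b+4c\in\Lambda_{R_6},\qquad a+2b+4c\in\Lambda_{R_7}\qquad(a,b,c\in D)$$
define the addition and the multiplication of $\N$.

We identify a point $s=\sum_j\varepsilon_jc_j$ of $K$ with the set $\{j\colon\varepsilon_j=1\}\subset\N$.
If $\varepsilon_j=1$, then $s-c_j\in K$.
If $s-c_j=\sum_i\varepsilon'_ic_i\in K$, then \eqref{eqDigits} gives $\varepsilon_j=1+\varepsilon'_j$,
and so $\varepsilon_j=1$.
Thus the membership relation between $a\in D$ and $s\in K$ is defined by the condition $s-1/a\in K$.

We have obtained a definable copy of the standard model $(\N,2^\N,+,\cdot,\in)$ of second-order arithmetic,
in which $2^\N$ is identified homeomorphically with $K$.
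The subsets of $(2^\N)^n$ definable with parameters in this model are exactly the projective sets; see \cite{Mo}.
Therefore every projective subset of $K^n$ is definable in $(\C,+,\cdot,\Sigma)$.
The theorem is proved.

\begin{thebibliography}{99}
\bibitem{BK}
M. Bays, J. Kirby,
\emph{Pseudo-exponential maps, variants, and quasiminimality},
Algebra Number Theory \textbf{12} (2018), 493--549.

\bibitem{Box}
G. Boxall,
\emph{A special case of quasiminimality},
Q. J. Math. \textbf{71} (2020); arXiv:1608.06400.

\bibitem{CS}
M. Cornalba, B. Shiffman,
\emph{A counterexample to the ``transcendental Bezout problem''},
Ann. of Math. (2) \textbf{96} (1972), 402--406.

\bibitem{Dem}
S. Dembner,
\emph{An entire function that violates quasiminimality},
arXiv:2610.08071.

\bibitem{Dm}
A. Dmitrieva,
Ph.D. thesis; the result is quoted here from \cite[\textsection1]{Dem}.

\bibitem{Er}
A. Eremenko,
\emph{Exceptional values in holomorphic families of entire functions},
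Michigan Math. J. \textbf{54} (2006); arXiv:math/0503750.

\bibitem{Fr}
M. Frank,
\emph{A Fatou--Bieberbach definition of the reals that does not come from exponential quotients},
arXiv:2612.11794.

\bibitem{GK}
F. Gallinaro, J. Kirby,
\emph{Quasiminimality of complex powers},
Forum Math. Sigma \textbf{12} (2024), e123.

\bibitem{Ki}
J. Kirby,
\emph{Around Zilber's quasiminimality conjecture},
arXiv:2306.05811.

\bibitem{Le}
P. Lelong,
\emph{Sur les valeurs lacunaires d'une relation \`a deux variables},
Bull. Sci. Math. (2) \textbf{66} (1942).

\bibitem{Mo}
Y. N. Moschovakis,
\emph{Descriptive Set Theory}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2009.

\bibitem{Or}
S. Yu. Orevkov,
\emph{Proper analytic embedding of $\mathbb{CP}^1$ minus a Cantor set into $\C^2$},
Russian Math. Surveys \textbf{63} (2008), 168--169.

\bibitem{Wi}
A. J. Wilkie,
\emph{Liouville functions},
in: Logic Colloquium 2000, Lect. Notes Log. \textbf{19}, 2005, 383--391.

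\bibitem{Zi}
B. Zilber,
\emph{Generalized analytic sets},
Algebra and Logic \textbf{36} (1997), 226--235.
\end{thebibliography}
\end{document}
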